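# A short proof of the R-matrix formula for the inverse Shapovalov form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudrov expressed the inverse Shapovalov form of a quantum group as an explicit series built from the universal R-matrix. We give a one-page proof. The series satisfies a triangular linear equation. Its image under a raising operator satisfies a shifted equation whose only solution is zero. The series therefore defines a $U^+$-linear endomorphism of a cyclic module that fixes the generator, and this endomorphism is the identity.

## 1. Introduction

Mudrov [M1, Theorem 6.2] proved that a series $\hat{\mathcal F}$, defined recursively from the universal R-matrix $\mathcal R$ of $U_q(\mathfrak g)$, inverts the Shapovalov form of every irreducible Verma module. The precise statement is in Section 2.

**Known proofs.** I know of two routes to this theorem.

1. Mudrov's proof expands the matrix entries of $\hat{\mathcal F}$ as sums over routes in a Hasse diagram. It splits each raising operator into local operators on an auxiliary free module and groups the routes into cancelling chains of three kinds. It then identifies the result with the inverse form by comparing singular vectors in $V\otimes M_\lambda$ for all finite-dimensional $V$. Mudrov and Stukopin [MS] use the same calculus of routes for right Verma modules.

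2. The shorter route, pointed out in [M2, §1], uses the linear equation of Arnaudon, Buffenoir, Ragoucy and Roche [ABRR]. Etingof and Schiffmann define the fusion operator by composing intertwiners of generic Verma modules. They prove that it satisfies the ABRR equation by evaluating Drinfeld's quantum Casimir element between two intertwiners [ES, Appendix B]. They then relate it to the Shapovalov form [ES, Appendix D]. Solving the equation gives the series. There are algebraic [B, §4] and graphical [DRS] treatments of this material, and Khoroshkin [K] relates the solution to the extremal projector.

**What is new.** The formula is Mudrov's; the contribution here is a simpler proof. Let $F$ be the series applied to the generators of the two Verma modules, and let $E_i=\Delta(e_i)$. The main computation is the single line
$$\Theta E_iF=\bar E_i\Theta F=\bar E_iCF=C_iE_iF,$$
where $\Theta$ is the unitriangular part of $\mathcal R$ and $C,C_i$ are diagonal. It forces $E_iF=0$, and the inversion formula follows in a few more lines.

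The computation uses one property of $\Theta$ besides triangularity, namely its commutation rule with $\Delta(e_i)$. The proof of the inversion formula needs no routes, Casimir element, fusion operator, coproduct formula for $\mathcal R$, or finite-dimensional representation. It also does not assume that generic Verma modules are irreducible, since that comes out as a consequence.

The ingredients are familiar. The equation $\Theta F=CF$ is a form of the ABRR equation [M1, §7]. The diagonal operator $C$ is of the kind used to normalize the quantum Casimir operator [L, §6.1]. Looking at a lowest component is the uniqueness argument of [ABRR]. The step that I have not found elsewhere is to apply this argument to the defect $E_iF$.

To list the weights at which the form is nondegenerate, Mudrov quotes the criterion of De Concini and Kac. We use it for the same purpose. An appendix proves the direction needed, so the theorem does not depend on their determinant formula.

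## 2. The statement

### The quantum group

We follow the conventions of [M1]. Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$ and positive roots $R^+$. Put $Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i$. We write $\mu\ge\nu$ if $\mu-\nu\in Q^+$, and $\mu>\nu$ if also $\mu\ne\nu$. The invariant form is normalized so that $(\alpha_i,\alpha_i)\in\mathbb N$. The half-sum $\rho$ of the positive roots satisfies $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

Fix $q=e^\hbar\in\mathbb C^\times$, not a root of unity, and put $q^z=e^{\hbar z}$. The algebra $U=U_q(\mathfrak g)$ has generators $e_i,f_i$ and commuting invertible generators $K_i$. They satisfy the quantum Serre relations and
$$K_ie_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\qquad K_if_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\qquad [e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.$$
The coproduct and antipode are
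$$\Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i,\qquad \Delta K_i=K_i\otimes K_i,$$
$$\gamma(e_i)=-e_iK_i^{-1},\qquad\gamma(f_i)=-K_if_i,\qquad\gamma(K_i)=K_i^{-1}.$$
Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. For $\mu\in Q^+$, the weight spaces $U^+_\mu$ and $U^-_{-\mu}$ have the same finite dimension.

The universal R-matrix [CP, §8.3] satisfies $\mathcal R\Delta(u)=\Delta^{op}(u)\mathcal R$ and has the form
$$\mathcal R=q^{h\dot\otimes h}\,\Theta,\qquad \Theta=\sum_{\mu\in Q^+}\Theta_\mu,\qquad\Theta_\mu\in U^+_\mu\otimes U^-_{-\mu},\qquad\Theta_0=1\otimes1.$$
Here $q^{h\dot\otimes h}$ multiplies a tensor of weights $\xi,\nu$ by $q^{(\xi,\nu)}$. For $u=e_i$ the intertwining relation reads
$$\Theta E_i=\bar E_i\Theta,\qquad\text{where}\quad E_i=e_i\otimes K_i+1\otimes e_i,\quad \bar E_i=e_i\otimes K_i^{-1}+1\otimes e_i.\tag{1}$$

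### The Shapovalov form

For $\lambda\in\mathfrak h^*$, let $M=U^-v$ be the Verma module of highest weight $\lambda$, and let $N=U^+w$ be the Verma module of lowest weight $-\lambda$. In [M1] these are $M_\lambda$ and $M^*_\lambda$. Put $M^\mu=U^-_{-\mu}v$ and $N^\mu=U^+_\mu w$.

The Shapovalov form is the pairing $M\times N\to\mathbb C$ determined by
$$\langle v,w\rangle=1,\qquad\langle uy,n\rangle=\langle y,\gamma(u)n\rangle\quad(u\in U).\tag{2}$$
The spaces $M^\mu$ and $N^\nu$ are orthogonal for $\mu\ne\nu$. Fix bases $(x_a)$ of $U^+_\mu$ and $(y_b)$ of $U^-_{-\mu}$. The Gram matrix $G_\mu=(\langle y_bv,x_aw\rangle)_{b,a}$ is square, and its entries are Laurent polynomials in the variables $t_i=q^{(\lambda,\alpha_i)}$.

If $G_\mu$ is invertible, the *inverse form in degree $\mu$* is
$$\sum_{a,b}(G_\mu^{-1})_{ab}\;x_aw\otimes y_bv .$$
The inverse Shapovalov form is the formal sum of these tensors over all $\mu$.

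### Mudrov's series

For $\mu\in Q^+$ put
$$c_\mu=q^{(\mu,\mu)-2(\lambda+\rho,\mu)}.$$
Then $c_0=1$, and for $\mu>0$ the function $c_\mu$ is a nonconstant monomial in $t=(t_1,\dots,t_r)$. Define
$$\mathcal F^{(0)}=1\otimes1,\qquad \mathcal F^{(k+1)}=\sum_{\mu>0}\frac{\big((\Theta-1)\,\mathcal F^{(k)}\big)_\mu}{c_\mu-1},\qquad \hat{\mathcal F}=\sum_{k\ge0}\mathcal F^{(k)}.\tag{3}$$
The subscript $\mu$ denotes the component in $U^+_\mu\otimes U^-_{-\mu}$. Since $\mathcal F^{(k)}_\mu=0$ when $k$ exceeds the height of $\mu$, each $\hat{\mathcal F}_\mu$ is a rational function of $t$ with values in $U^+_\mu\otimes U^-_{-\mu}$.

This is the series of [M1, §5]. There the coefficients are written at the far right of the second tensor factor, as rational functions of the $K_i$, so they act on $v$ by $K_i\mapsto t_i$. The recursion is written there as $\mathcal F^{(k+1)}=\varphi(D)(\mathcal F\mathcal F^{(k)})$, with
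$$\mathcal F=\frac{\Theta-1}{q-q^{-1}},\qquad \varphi(D)=\frac{q-q^{-1}}{q^{2D}-1},$$
and $q^{2D}$ is multiplication by $c_\mu$ in degree $\mu$. (The introduction of [M1] prints $q^{-2D}$ in this formula. We follow its Section 5, to which its Theorem 6.2 refers.)

**Theorem.**

**(a)** *For every $\lambda\in\mathfrak h^*$ and $\mu\in Q^+$, the function $\hat{\mathcal F}_\mu$ is regular at $\lambda$ if and only if $G_\mu(\lambda)$ is invertible. In that case $\hat{\mathcal F}_\mu(w\otimes v)$ is the inverse form in degree $\mu$.*

**(b)** *Suppose that*
$$q^{2(\lambda+\rho,\beta)-m(\beta,\beta)}\neq1\qquad\text{for all }\beta\in R^+\text{ and all integers }m\ge1.\tag{4}$$
*Then $\hat{\mathcal F}$ is regular at $\lambda$, and $\hat{\mathcal F}(w\otimes v)$ is the inverse Shapovalov form.*

Part (b) is [M1, Theorem 6.2]. Part (a) states, degree by degree, that $\hat{\mathcal F}$ is a lift of the inverse form. Individual denominators in (3) may vanish at a weight satisfying (4), so regularity is part of the assertion.

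## 3. The proof

In Steps 1 and 2 we assume that $\lambda$ is *generic*, meaning that $c_\mu\neq1$ for all $\mu>0$. Put
$$H=\prod_{\mu\in Q^+}N\otimes M^\mu,\qquad F=\hat{\mathcal F}(w\otimes v)\in H.$$
The operators $\Theta$, $E_i$ and $\bar E_i$ act on $H$, because each component of the result is a finite sum.

**Step 1: $E_iF=0$.** Let $C$ and $C_i$ be the operators on $H$ that multiply $N\otimes M^\mu$ by $c_\mu$ and by $c_{\mu+\alpha_i}$, respectively. Summing (3) over $k$ gives $(C-1)F=(\Theta-1)F$, that is,
$$\Theta F=CF.\tag{5}$$

Since $e_i$ maps $M^\mu$ into $M^{\mu-\alpha_i}$, we have $(1\otimes e_i)C=C_i(1\otimes e_i)$. Since $K_i$ acts on $M^\mu$ by $q^{(\lambda-\mu,\alpha_i)}$ and
$$c_{\mu+\alpha_i}/c_\mu=q^{2(\mu,\alpha_i)+(\alpha_i,\alpha_i)-2(\lambda+\rho,\alpha_i)}=q^{-2(\lambda-\mu,\alpha_i)},$$
we also have $(e_i\otimes K_i^{-1})C=C_i(e_i\otimes K_i)$. Adding the two identities gives
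$$\bar E_iC=C_iE_i.\tag{6}$$

By (1), (5) and (6), the vector $Y=E_iF$ satisfies
$$\Theta Y=\bar E_i\Theta F=\bar E_iCF=C_iY.$$
Suppose that $Y\ne0$, and choose a minimal $\mu$ for which its component $Y_\mu\in N\otimes M^\mu$ is nonzero. As $\Theta_0=1\otimes1$, the $\mu$-component of the last equation is $Y_\mu=c_{\mu+\alpha_i}Y_\mu$. This contradicts $c_{\mu+\alpha_i}\ne1$.

**Step 2: $F$ inverts the form.** Each $X\in H$ defines a linear map $X^\flat\colon N\to N$ by the rule
$$(x\otimes y)^\flat(n)=\langle y,n\rangle\,x.$$
This is well defined because $n\in N^\mu$ pairs only with the component $X_\mu$. By (2),
$$\langle K_iy,K_in\rangle=\langle y,n\rangle,\qquad\langle e_iy,K_in\rangle=-\langle y,e_in\rangle,$$
and hence
$$(E_iX)^\flat(K_in)=e_iX^\flat(n)-X^\flat(e_in).$$
So by Step 1, $F^\flat$ commutes with every $e_i$. It also fixes $w$, because $F_0=w\otimes v$. Since $N=U^+w$, we conclude that $F^\flat=\mathrm{id}_N$.

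Write $\hat{\mathcal F}_\mu=\sum_{a,b}(A_\mu)_{ab}\,x_a\otimes y_b$. The matrix of $F^\flat$ on $N^\mu$ is $A_\mu G_\mu$, so
$$A_\mu G_\mu=1.\tag{7}$$

**Step 3: arbitrary $\lambda$.** The generic values of $t$ form the complement of countably many hypersurfaces in $(\mathbb C^\times)^r$, so they are dense. Therefore (7) is an identity of rational functions.

If $G_\mu(\lambda)$ is invertible, Cramer's rule shows that $A_\mu=G_\mu^{-1}$ is regular at $\lambda$, with value $G_\mu(\lambda)^{-1}$. Conversely, if $A_\mu$ is regular at $\lambda$, then (7) shows that $G_\mu(\lambda)$ is invertible. This proves (a).

Under condition (4) every $G_\mu(\lambda)$ is invertible, by [DCK] or by the appendix. So (b) follows from (a). ∎

## 4. Remarks

**The sum over routes.** Unwinding (3) gives
$$\hat{\mathcal F}_\mu=\sum_{0=\mu_0<\mu_1<\dots<\mu_k=\mu}\frac{\Theta_{\mu_k-\mu_{k-1}}\cdots\Theta_{\mu_1-\mu_0}}{(c_{\mu_k}-1)\cdots(c_{\mu_1}-1)}.$$
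Taking matrix entries of the first tensor factor in a weight module yields Mudrov's sum over routes.

**Singular vectors.** Step 1 used only that $N$ is a $U^+$-module. So for any $U^+$-module $V$ and any $x\in V$, the vector $\hat{\mathcal F}(x\otimes v)$ is killed by all the $E_i$. This holds for generic $\lambda$ and, by continuity, whenever (4) holds. It recovers the singular vectors constructed in [M1].

**The classical case.** For $U(\mathfrak g)$, put $E_i=e_i\otimes1+1\otimes e_i$ and $\mathcal F_{cl}=\sum_{\beta\in R^+}e_\beta\otimes f_\beta$, with root vectors dual under the invariant form. Relation (1) is replaced by $[E_i,\mathcal F_{cl}]=e_i\otimes h_{\alpha_i}$. The recursion becomes
$$\mathcal F^{(k+1)}_\mu=-\eta_\mu^{-1}\big(\mathcal F_{cl}\mathcal F^{(k)}\big)_\mu\quad(\mu>0),\qquad\eta_\mu=(\lambda+\rho,\mu)-\tfrac12(\mu,\mu).$$
Let $L$ and $L_i$ multiply $N\otimes M^\mu$ by $\eta_\mu$ and $\eta_{\mu+\alpha_i}$, so that $L_i=L+1\otimes h_{\alpha_i}$. Then
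$$(\mathcal F_{cl}+L_i)E_iF=E_i(\mathcal F_{cl}+L)F=0.$$
A minimal component again shows that $E_iF=0$ for generic $\lambda$. Steps 2 and 3, with $K_i=1$ and with $\lambda$ in place of $t$, give part (a) for $U(\mathfrak g)$.

## Appendix. The nondegeneracy criterion

A reader who accepts the following result of De Concini and Kac, as [M1] does, can skip this appendix. The proof combines the quantum traces of Drinfeld [D] and Reshetikhin with the classical codimension-one argument for Shapovalov determinants. I claim no novelty for it.

**Proposition** [DCK]. *If $\det G_\kappa(\lambda)=0$ for some $\kappa\in Q^+$, then (4) fails.*

Let $P$ be the weight lattice and $W$ the Weyl group. We use one standard fact [J, Chapter 5]: each dominant weight in $P$ is the highest weight of a finite-dimensional simple $U$-module $V$, and the character of $V$ is $W$-invariant. By triangularity these characters span $\mathbb C[P]^W$. As $W$ is finite, they separate the $W$-orbits in $\operatorname{Hom}(P,\mathbb C^\times)$.

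*Proof.* **A scalar operator on $M$.** For such a module $V$, the operator $\Omega=\mathcal R_{21}\mathcal R$ on $M\otimes V$ commutes with $\Delta(U)$. Let $g$ act on the weight space $V[\nu]$ by $q^{2(\rho,\nu)}$. Define operators on $M$ by the partial traces
$$z=\operatorname{tr}_V\big((1\otimes g)\Omega\big),\qquad z_i=\operatorname{tr}_V\big((1\otimes gf_i)\Omega\big).$$
Multiply $\Delta(f_i)\Omega=\Omega\Delta(f_i)$ on the left by $1\otimes g$ and take the trace over $V$. Since $f_ig=q^{(\alpha_i,\alpha_i)}gf_i$, this gives
$$f_iz+K_i^{-1}z_i=zf_i+q^{(\alpha_i,\alpha_i)}z_iK_i^{-1}.$$
The terms containing $z_i$ cancel, because $z_i$ lowers weights by $\alpha_i$. Thus $z$ commutes with $U^-$.

Let $u\in M^\mu$ be killed by all the $e_i$, and let $x\in V[\nu]$. Then $\mathcal R(u\otimes x)=q^{(\lambda-\mu,\nu)}u\otimes x$. The same formula holds for $\mathcal R_{21}$, up to terms whose second factor has weight greater than $\nu$. These terms do not contribute to the trace, so
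$$zu=\Big(\sum_\nu\dim V[\nu]\;q^{2(\lambda-\mu+\rho,\nu)}\Big)u.\tag{8}$$
In particular $v$ is an eigenvector of $z$, so $z$ is a scalar on $M=U^-v$.

**Linkage.** Suppose that $\det G_\kappa(\lambda)=0$. The left radical of the form is a submodule of $M$ that meets $M^\kappa$ nontrivially and does not contain $v$. Take a minimal $\mu\le\kappa$ for which it contains a nonzero $u\in M^\mu$. Then $\mu>0$, and all the $e_i$ kill $u$.

The eigenvalues (8) for $u$ and for $v$ agree for every $V$. Since characters separate orbits, there is $\sigma\in W$ with $q^{2(\lambda-\mu+\rho,\nu)}=q^{2(\lambda+\rho,\sigma\nu)}$ for all $\nu\in P$. Equivalently,
$$q^{2(\lambda+\rho,\;\nu-\sigma\nu)}=q^{2(\mu,\nu)}\qquad\text{for all }\nu\in P.\tag{9}$$

**Codimension one.** As $\nu-\sigma\nu$ lies in the root lattice, (9) defines a closed subset $Z_{\sigma,\mu}$ of the torus with coordinates $t$. This subset is either empty or a coset of a subgroup of codimension $\operatorname{rank}(1-\sigma)$.

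We have shown that the finitely many sets $Z_{\sigma,\mu}$ with $0<\mu\le\kappa$ cover the zero set of the Laurent polynomial $\det G_\kappa$. Each irreducible component of that zero set has codimension at most one and lies in a single $Z_{\sigma,\mu}$. Hence our $\lambda$ satisfies (9) for some $\mu>0$ and some $\sigma$ with $\operatorname{rank}(1-\sigma)\le1$.

If $\nu\in P$ is fixed by $\sigma$, then (9) forces $(\mu,\nu)=0$, because $(\mu,\nu)$ is rational and $q$ is not a root of unity. This excludes $\sigma=1$. So $\sigma$ is the reflection in a root $\beta\in R^+$, and the same observation gives $\mu=m\beta$ with $m>0$.

Since $\beta$ is $W$-conjugate to a simple root, $m$ is an integer, and there is $\nu\in P$ with $2(\nu,\beta)=(\beta,\beta)$. For this $\nu$, equation (9) reads $q^{2(\lambda+\rho,\beta)}=q^{m(\beta,\beta)}$. Thus (4) fails. ∎
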